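# Exact limit and lowest attainable value of the entropic measure of spatial disorder

Claude

*Autonomous unpublished manuscript*

**Abstract**

Piasecki's measure $S_\Delta(k)$ is the entropy per $k\times k$ cell by which a binary pattern falls short of the most uniform macrostate. That reference state is chosen separately at each scale. We determine how closely one pattern can approach it at all scales. With sliding cells, $S_\Delta$ can vanish identically for exactly 21 concentrations $\varphi$: those with denominator 2, 3, 5, 6 or 7, and six with denominator 13. For every other $\varphi$, the least value of $\sup_k k^2S_\Delta(k)$ is within absolute constant factors of $|\ln[\varphi(1-\varphi)]|/[\varphi(1-\varphi)]$. We also replace the approximate formula for the thermodynamic limit by two-sided bounds at every scale and by exact large-scale laws. The classification extends, from rectangles to squares, the determination by Berthé and Tijdeman of the densities of balanced planar words.

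## 1. Introduction

A digitized two-phase microstructure can be described by the numbers of black pixels in cells of varying size. Piasecki [1] compared the configurational entropy of these numbers with its maximum. He noted that the resulting measure $S_\Delta$ has lowest value zero at each scale, and obtained its thermodynamic limit in Stirling's approximation. The method was later extended to grey levels [2] and several phases [3], and used with sliding cells for reconstruction [4]. Its similarity to a variance-type measure was observed in examples [1,5]. The local variance has itself been proposed as an order metric across scales [6].

These works do not decide whether one pattern can realize the reference states of all scales, or what the true minimum is when it cannot. The approximate limit of [1] cannot decide this. Whenever $k^2\varphi$ is not an integer, it is positive even for a pattern in the reference state.

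The closest rigorous results come from combinatorics and discrepancy theory. Berthé and Tijdeman [7] classified the planar words in which any two translates of a *rectangle* have black counts differing by at most one. Their nontrivial densities are the seven fractions with denominator 2, 3 or 5. Bhattacharya [8] constructed words of every density with bounded discrepancy on rectangles, the bound being of order $1/[\varphi(1-\varphi)]$. For circular windows the number variance must grow along a sequence of radii [9], but by [8] this fails for squares.

The purpose of this paper is to settle the question for squares, which are the windows that $S_\Delta$ uses. Section 2 states the results and derives the exact limit. Section 3 constructs the extremal patterns, and Section 4 contains concluding remarks. The lower bounds are proved in the Appendices.

## 2. The measure in the thermodynamic limit

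A *medium* is a translation-invariant random field $u:\mathbb Z^2\to\{0,1\}$ with concentration $\varphi=Eu\in(0,1)$. An $L\times L$ image becomes a medium after periodic continuation and a uniform random shift. Let $N_k$ be the black count of a $k\times k$ cell, and put

$$K=k^2,\quad \mu=K\varphi,\quad n_0=\lfloor\mu\rfloor,\quad \sigma^2=K\varphi(1-\varphi),\quad f(j)=\ln\binom Kj .$$

With braces denoting the fractional part, the measure is

$$S_\Delta(k)=(1-\{\mu\})f(n_0)+\{\mu\}f(n_0+1)-Ef(N_k).\tag{1}$$

For an image, this is Eq. (4) of [1] averaged over the origin of the grid, that is, the sliding-cell version with periodic boundaries. We write $S_\Delta^{\rm fix}$ for the original version with a fixed origin. The two coincide when $\gcd(k,L)=1$, because the cell corners then run uniformly over all residues modulo $L$.

Define

$$V(k)=\operatorname{Var}N_k,\qquad v(t)=\{t\}(1-\{t\}),\qquad W(k)=V(k)-v(k^2\varphi).$$

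For $Q(j)=(j-n_0)(j-n_0-1)$ we have $W=EQ(N_k)$. Hence $W\ge0$, which is Yamada's inequality [10], with equality exactly when $N_k\in\{n_0,n_0+1\}$ almost surely. A bar denotes the mean over scales, $\lim_{M\to\infty}M^{-1}\sum_{k\le M}$, and $\bar v(\varphi)$ is the mean of $v(k^2\varphi)$. Fractions $p/q$ are always reduced.

The measure has the following properties.

**(i) Comparison with the variance.** For every medium and every $k$,

$$\frac{2W}{K+1}\le S_\Delta\le\frac{W}{\sigma^2},\qquad
|2\sigma^2S_\Delta-W|\le E\Big[Q(N_k)\min\Big(1,\frac{2|N_k-\mu|}{\sigma^2}\Big)\Big].\tag{2}$$

**(ii) Large-scale laws.** If the variables $(N_k-\mu)^2/K$ are uniformly integrable and $V/\sigma^2\to\kappa$, then $S_\Delta\to\kappa/2$. For every medium,

$$\overline{k^2S_\Delta}=\frac{\overline V-\bar v(\varphi)}{2\varphi(1-\varphi)},\tag{3}$$

where both sides may be infinite.

**(iii) Attainability of the reference state.** A medium with $S_\Delta(k)=0$ for all $k\ge1$ exists if and only if $\varphi$ belongs to the 21-element set

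$$\mathcal E=\Big\{\frac pq\in(0,1):q=2,3,5,6,7\Big\}\cup\Big\{\frac2{13},\frac5{13},\frac6{13},\frac7{13},\frac8{13},\frac{11}{13}\Big\}.$$

Each of these concentrations is realized by a periodic image.

**(iv) Lowest attainable value.** Put $\Lambda(\varphi)=|\ln[\varphi(1-\varphi)]|/[\varphi(1-\varphi)]$. There are absolute constants $c,C>0$ such that, for every $\varphi\notin\mathcal E$,

$$c\,\Lambda(\varphi)\le\min_{\text{media}}\ \sup_{k\ge1}k^2S_\Delta(k)\le C\,\Lambda(\varphi).\tag{4}$$

For rational $\varphi$, some periodic image satisfies the upper bound.

**(v) Fixed grid.** There are absolute constants $c',\varphi_0>0$ such that every image with $\min(\varphi,1-\varphi)<\varphi_0$ has $\limsup_k k^2S_\Delta^{\rm fix}(k)\ge c'\Lambda(\varphi)$. Only finitely many concentrations admit an image, of any size, with $S^{\rm fix}_\Delta\equiv0$.

To derive (i), let $B(j)$ be the height above $f(j)$ of the line through the graph of $f$ at $n_0$ and $n_0+1$. Then $S_\Delta=EB(N_k)$. Put

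$$w_i=2f(i)-f(i-1)-f(i+1)=\int_i^{i+1}\frac{ds}s+\int_{i-1}^{i}\frac{ds}{K-s}.$$

For $j<n_0$, summing second differences gives

$$B(j)=\sum_{i=j+1}^{n_0}(i-j)w_i,\qquad \sum_{i=j+1}^{n_0}(i-j)=\frac{Q(j)}2 .$$

The case $j>n_0+1$ is symmetric under $j\mapsto K-j$, and $B=Q=0$ at $n_0$ and $n_0+1$. Thus $2B/Q$ is a weighted mean of the $w_i$.

The lower bound in (2) follows from

$$w_i\ge\frac1{i+1/2}+\frac1{K-i+1/2}\ge\frac4{K+1}.$$

For the upper bound, use $w_i\le1/i+1/(K-i)$ and $(i-j)/i\le(n_0+1-j)/(n_0+1)$. They give

$$B\le Q\Big(\frac1{n_0+1}+\frac1{K-n_0}\Big)\le\frac Q{\sigma^2}.$$

In particular $|2\sigma^2B-Q|\le Q$. Finally, every $s$ in the integrals involved lies within $t=|j-\mu|$ of $\mu$. If $t\le\sigma^2/2$, then $|\sigma^2w_i-1|\le2t/\sigma^2$. This proves (2). The first assertion of (ii) follows, because the minimum in (2) tends to zero in probability.

For the remaining properties we introduce a potential. Write $e(t)=e^{2\pi it}$ and $\Delta_1^ag(x,y)=g(x+a,y)-g(x,y)$, define $\Delta_2^b$ similarly, and omit superscripts equal to 1. Let $\nu$ be the spectral measure of $u-\varphi$ on $(\mathbb R/\mathbb Z)^2$. The count in an $a\times b$ rectangle has variance

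$$V(a,b)=\int\frac{\sin^2\pi a\theta_1\,\sin^2\pi b\theta_2}{\sin^2\pi\theta_1\,\sin^2\pi\theta_2}\,d\nu .$$

For $a=b=k$, the mean of the integrand over $k$ is infinite on the axes $\theta_1=0$ and $\theta_2=0$. Elsewhere the mean of $16\sin^2\pi k\theta_1\sin^2\pi k\theta_2$ is 4, plus 2 for each diagonal $\theta_1=\pm\theta_2$ that contains $\theta$.

By Fatou's lemma, either $\overline V=\infty$, or $\nu$ gives no mass to the axes and the measure

$$d\tau=\frac{d\nu}{16\sin^2\pi\theta_1\sin^2\pi\theta_2}$$

is finite. In the latter case, applying the spectral multiplier $1/[(e(\theta_1)-1)(e(\theta_2)-1)]$ to $u-\varphi$ gives a real stationary field $g$. It has spectral measure $\tau$ and satisfies $u-\varphi=\Delta_1\Delta_2g$. So the count in an $a\times b$ rectangle is $ab\varphi+\Delta_1^a\Delta_2^bg$. Integrality and dominated convergence give

$$\Delta_1^a\Delta_2^bg\equiv-ab\varphi\pmod 1,\tag{5}$$

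$$\overline V=4\|g\|^2+2\tau(\theta_1=\theta_2)+2\tau(\theta_1=-\theta_2),\tag{6}$$

where $\|g\|^2=Eg^2$. Also $V(k)\le16\|g\|^2\le4\overline V$ for all $k$.

When $g$ exists, $N_k-\mu$ is a signed sum of four copies of $g$. The variables $Q(N_k)$ are then uniformly integrable, and (2) yields

$$2\varphi(1-\varphi)k^2S_\Delta(k)-W(k)\to0.\tag{7}$$

This proves (3) for finite $\overline V$. For $\overline V=\infty$, use $k^2S_\Delta\ge W$.

By (2), $S_\Delta\equiv0$ is equivalent to $W\equiv0$. This condition survives *coarse-graining*. Divide the plane into $m\times m$ blocks and replace each block by its count minus $\lfloor m^2\varphi\rfloor$. The result is a binary field of concentration $\{m^2\varphi\}$ whose cell counts again take at most two adjacent values. Exchanging the colours also preserves the condition.

## 3. Exact examples

We first realize the set $\mathcal E$. Let $g(x,y)$ be $h(x+ay)$ minus its mean, where $h$ has prime period $q$ and is given in the table.

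| $\varphi$ | $a$ | $qh(0),\dots,qh(q-1)$ | $4\operatorname{Var}h=\bar v(\varphi)$ |
|---|---|---|---|
| 1/5 | 2 | 0, 1, −1, −1, 1 | 16/125 |
| 2/5 | 2 | 0, 2, 3, 3, 2 | 24/125 |
| 1/7 | 3 | 0, 1, 4, 2, 2, 4, 1 | 8/49 |
| 7/13 | 3 | 0, 1, 4, −4, 3, −1, −3, −3, −1, 3, −4, 4, 1 | 32/169 |

Modulo $q$ we have $qh(t)\equiv2t^2$ in the second row and $qh(t)\equiv t^2$ in the others. Hence $u=\varphi+\Delta_1\Delta_2g$ is integer-valued.

Since $a\not\equiv0,\pm1$, the spectrum avoids the axes and the diagonals. Equation (6), which does not require $u$ to be binary, gives $\overline V=4\operatorname{Var}h=\bar v$. The sequence $W(k)$ is nonnegative and periodic, so it vanishes. In particular $W(1)=0$, so $u$ is binary.

For $\varphi=1/6$, make $(x,y)$ black when $y\equiv\rho(x)\pmod6$, where $\rho$ is the 6-periodic sequence $0,2,4,1,5,3$. Every row and column has one black pixel per period. Thus $W(6\pm k)=W(k)$ and $W(6)=0$, and only $k=2,3$ need checking.

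Neighbouring columns never carry cyclically adjacent values of $\rho$, so $N_2\le1$. For the same reason, three consecutive columns never carry three consecutive values. This gives $N_3\ne3$ and, on taking the complementary three rows, $N_3\ne0$.

Coarse-graining and exchange of colours produce all of $\mathcal E$ from these five images. For example, the pattern with black set $x+3y\equiv0,5\pmod{13}$ has $\varphi=2/13$ and is in the reference state at every scale.

We now prove the upper bound in (4). By symmetry let $\varphi\le1/2$. Choose $m=2^n$ such that $\omega=m^2\varphi$ lies in $[2,8)$. Divide the positive quadrant into $m\times m$ blocks, and allot to block $(X,Y)$

$$z=\Delta_1\Delta_2\lfloor\omega XY\rfloor$$

black pixels. Since $|z-\omega|<2$, we have $0<z<m^2$ and $z\le9$.

To place these pixels we use a random permutation $\rho$ of $\{0,\dots,m-1\}$, a form of Owen's scrambling [11]. Group the indices into consecutive pairs. By a fair coin, send one member of each pair to the lower half of the range and the other to the upper half. Repeat within each half, keeping the inherited order and using independent coins. Extend $\rho$ periodically and set

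$$\delta(J,b)=\#\{0\le j<J:\rho(j)<b\}-Jb/m .$$

Then $E\delta=0$. Reveal the $n$ rounds in turn. In each round, only the dyadic interval cut by $b$ can change the conditional expectation of $\delta$. Within that interval, only the pair cut by $J$ can do so. The change is at most $1/2$, so orthogonality of martingale increments gives $E\delta^2\le n/4$.

In each horizontal strip of blocks, number the allotted pixels from the left and prescribe the row $\rho(j)$ for the $j$th. Prescribe columns in each vertical strip in the same way. Within a block, the prescribed row sums differ by at most one, and so do the column sums.

A binary block with these sums exists. Fill the rows in turn, using the columns in cyclic order. The resulting column sums differ by at most one, so a permutation of the columns makes them the prescribed ones.

Consider the rectangle $[0,mX+a)\times[0,mY+b)$ with $0\le a,b<m$, and compare its count with $\varphi$ times its area.

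- The complete blocks contribute an error below 1.
- The first $X$ blocks of the top strip hold $J$ pixels, where $|J-\omega X|<1$. They contribute at most $1+|\delta(J,b)|$.
- The right strip contributes a term of the same form.
- The corner block contributes at most 9.

By inclusion–exclusion, the root-mean-square error of every rectangle is at most $4(12+\sqrt n)$. Average the law of the pattern over translations by $[M,2M)^2$ and take a weak limit point as $M\to\infty$. This gives a medium of concentration $\varphi$ with

$$V(k)\le16(12+\sqrt n)^2\quad\text{for all }k.$$

Since $n\le\frac12\log_2(8/\varphi)$, the upper bound in (4) follows from (2).

If $\varphi=p/q$, the allotments and the pixel numbers modulo $m$ have period $qm$ in $X$ and $Y$. With a fixed filling rule, each $\rho$ therefore gives a periodic image. Some $\rho$ has $\overline V\le16(12+\sqrt n)^2$, and $V(k)\le4\overline V$ proves the last assertion of (iv).

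## 4. Concluding remarks

The zero of the entropic measure is attainable at all scales for only 21 concentrations. At every other concentration, all patterns retain disorder of order at least $\Lambda(\varphi)/k^2$ at some scale, and an explicit construction stays within this order at all scales. For irrational $\varphi$, Appendix A gives the explicit bound $\overline{k^2S_\Delta}\ge1/[12\varphi(1-\varphi)]$.

Property (iii) also applies to individual infinite words. Suppose that, for every $k$, the counts in any two $k\times k$ squares differ by at most one. A limit point of averaged translates has $W\equiv0$, so the possible densities are exactly $\mathcal E\cup\{0,1\}$. Fourteen of them are impossible for the rectangles of [7].

Property (ii) answers, at large scales, the question in [1] of comparing images with different numbers of objects. Under its hypotheses, $2S_\Delta$ tends to the variance measured in units of that of independent pixels. It therefore tends to 1 for independent pixels at every concentration.

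We have not found the best constants in (4), nor listed the finite set in (v), which contains $\mathcal E$. The problem of unequal object sizes posed in [1] is not treated here.

## Appendix A

We prove the "only if" part of (iii). We may assume that $\overline V<\infty$, so that $g$ exists.

**A.1. Large denominators.** By (5),

$$g(x,y)\equiv g(x,0)+g(0,y)-g(0,0)-\varphi xy\pmod1 .$$

Thus the matrix $[e(jg(x,y))]$ equals $[e(-j\varphi xy)]$ up to phases attached to its rows and columns.

Let $\varphi=p/q$ and $q_j=q/\gcd(j,q)$. On a $q_j\times q_j$ window this matrix is $\sqrt{q_j}$ times a unitary matrix. As in Lindsey's lemma for Hadamard matrices, the sum of its entries has modulus at most $q_j^{3/2}$. Stationarity gives

$$|E\,e(jg)|\le q_j^{-1/2}.\tag{A.1}$$

For irrational $\varphi$ and $j\ne0$, the Cauchy–Schwarz inequality on an $M\times M$ window gives

$$|E\,e(jg)|^2\le\frac2M\sum_{0\le s<M}\Big|\frac1M\sum_{0\le y<M}e(j\varphi sy)\Big| .$$

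The right side tends to zero, by the geometric-sum bound and equidistribution of $j\varphi s$. So $g$ is uniform modulo 1, and $\overline V\ge4\|g\|^2\ge1/3$. Weyl's theorem gives $\bar v=1/6$, and hence $\overline W\ge1/6$.

For rational $\varphi$ we use the inequality

$$4t^2\ge\frac18+\frac1{2\pi}-\frac1\pi\cos2\pi t+\Big(\frac1{2\pi}-\frac18\Big)\cos4\pi t .$$

It suffices to check it for $|t|\le1/2$. With $s=\sin^2\pi t$, the left side is $F(s)=4\pi^{-2}\arcsin^2\sqrt s$, whose Taylor coefficients are nonnegative. The right side is the quadratic in $s$ that matches $F(0)$, $F(1/2)$ and $F'(1/2)$. The interpolation remainder $F'''(\xi)s(s-1/2)^2/6$ is nonnegative.

Combining this with (A.1) and $q_2\ge q/2$ gives

$$\overline V\ge4\|g\|^2>0.2841-0.3667/\sqrt q.\tag{A.2}$$

On the other hand, $v(t)=\frac16-\sum_{j\ge1}\cos(2\pi jt)/(\pi j)^2$. By Gauss's evaluation of quadratic sums, the mean of $\cos(2\pi jk^2p/q)$ over $k$ has modulus at most $q_j^{-1/2}\le\sqrt{j/q}$. Therefore $\bar v\le1/6+\zeta(3/2)/(\pi^2\sqrt q)$, and

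$$\overline W\ge0.1174-0.6314/\sqrt q>10^{-4}\qquad(q\ge29).\tag{A.3}$$

**A.2. Denominators with a square factor.** Suppose that $W\equiv0$ and $\ell^2\mid q$ for a prime $\ell$. Put $r=q/\ell$. Then $r^2\varphi$ is an integer, so $V(r)=0$. Hence the sets $T_i=\{r\theta_i\notin\mathbb Z\}$, $i=1,2$, are disjoint up to a $\tau$-null set.

Let $g_i$ be the spectral part of $g$ on $T_i$. Averaging the spectral formula over $s\ge0$ gives

$$\operatorname{mean}_s V(1+rs)\ge2\|\Delta_2g_1\|^2+2\|\Delta_1g_2\|^2 .$$

The field $g-g_1$ has period $r$ in $x$. By (5), the field $h=\Delta_2g_1$ therefore satisfies $\Delta_1^{rs}h\equiv-sp/\ell\pmod1$. So the values $h(rs,0)$, $0\le s<\ell$, are at least $1/\ell$ apart. Their mean square is at least $(\ell^2-1)/(12\ell^2)\ge1/16$. The same holds for $\Delta_1g_2$.

The mean of $V(1+rs)$ is thus at least $1/4$. But $V(1+rs)=v((1+rs)^2\varphi)$ is periodic in $s$, never exceeds $1/4$, and is smaller at $s=0$. This is a contradiction.

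**A.3. Small squarefree denominators.** We have $q^3\bar v=\sum_{k=0}^{q-1}r_k(q-r_k)$, where $r_k=pk^2\bmod q$. This sum depends only on the class of $p$ up to sign and squares of units. The table lists all classes for squarefree $7<q<29$, except those of $2/13$ and $3/10$.

| $q$ | $p$ | $q^3\bar v$ | $\bar v$ at most | bound (A.2) exceeds |
|---|---|---|---|---|
| 10 | 1 | 157 | 0.157 | 0.168 |
| 11 | 1 | 220 | 0.166 | 0.173 |
| 13 | 1 | 312 | 0.143 | 0.182 |
| 14 | 1 | 455 | 0.166 | 0.186 |
| 15 | 1, 2 | 548, 572 | 0.170 | 0.189 |
| 17 | 1, 3 | 680, 952 | 0.194 | 0.195 |
| 19 | 1 | 1140 | 0.167 | 0.199 |
| 21 | 1, 2 | 1372, 1708 | 0.185 | 0.204 |
| 22 | 1 | 1771 | 0.167 | 0.205 |
| 23 | 1 | 2024 | 0.167 | 0.207 |
| 26 | 1, 5 | 2821, 3029 | 0.173 | 0.212 |

In each row $\overline W>0$. The class of $2/13$ lies in $\mathcal E$. The class of $3/10$ consists of $3/10$ and $7/10$, so by symmetry only $3/10$ remains. There $\bar v=0.173$.

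**A.4. The concentration 3/10.** We first identify the media with $\varphi=1/5$ and $W\equiv0$. The mean of $V(a,b)$ over both $a$ and $b$ is $4\|g\|^2\le\overline V=16/125$. Also $V(a,b)\ge v(ab/5)$, and the mean of the right side is $16/125$.

The nonnegative difference therefore has mean zero, even over the subfamily $5\mid a$. On that subfamily its mean is $4\tau(5\theta_1\notin\mathbb Z)$. So $g$ has period 5 in $x$, and likewise in $y$, and $u$ is a repeated $5\times5$ permutation matrix. Since $N_2\le1$, successive rows are shifted by $\pm2$. The sign cannot change without repeating a column. Hence the black set is

$$x+2\epsilon y\equiv\text{const}\pmod5,\qquad\epsilon=\pm1 .$$

Such a pattern equals $\frac15+\Delta_1\Delta_2P$ with $P(x,y)=\frac\epsilon5\lambda(x+2\epsilon y+c)$ for a suitable $c$. Here $\lambda(t)\in\{0,\pm1\}$ is the residue of $t^2$ modulo 5.

Now suppose that $\varphi=3/10$ and $W\equiv0$. Let $H(x,y)+1$ be the count of the $2\times2$ cell with lower left corner $(x,y)$. By coarse-graining, each field $H(2X+i,2Y+j)$, $i,j\in\{0,1\}$, is almost surely one of the patterns just found. Call its parameters $\epsilon_{ij},c_{ij}$. Since $H-\frac15=\Delta_1^2\Delta_2^2g$, every such realization satisfies

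$$g(2X+i,2Y+j)=P_{ij}(X,Y)+\alpha_{ij}(X)+\beta_{ij}(Y)$$

for some real sequences $\alpha_{ij},\beta_{ij}$. By (5), modulo 5 and up to additive real constants,

$$\begin{aligned}
5(\alpha_{i1}-\alpha_{i0})&\equiv-(\epsilon_{i1}-\epsilon_{i0})X^2+2(1-\epsilon_{i1}c_{i1}+\epsilon_{i0}c_{i0})X,\\
5(\beta_{1j}-\beta_{0j})&\equiv(\epsilon_{1j}-\epsilon_{0j})Y^2+(2+c_{1j}-c_{0j})Y .
\end{aligned}\tag{A.4}$$

If three of these four polynomials vanish, then all $\epsilon_{ij}$ have a common value $\epsilon$, and $c_{ij}\equiv c+3i+\epsilon j$. In that case $H=1$ exactly on a set $x+2\epsilon y\equiv\text{const}\pmod5$.

This is impossible. The sums $d(x,y)=u(x,y)+u(x,y+1)$ obey $d(x,y)+d(x+1,y)=1+H(x,y)$. Along a row, starting at a site with $H=1$, they must read $1,1,0,1,0$ periodically. Up a column they then read $0,0,1,1,1$ periodically. The first five terms force the pixels $0,0,0,1,0,1$, while the sixth term requires the last of these pixels to be 0.

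So at least two polynomials in (A.4) are nonzero. A nonzero linear one takes all five residues. A quadratic one has leading coefficient $\pm2$ and takes a translate of the multiset $\{0,2,2,3,3\}$.

Five reals with such residues have variance at least $6/5$. Indeed, a minimizing choice can be taken within a half-open interval of length 5. The possible variances are then 2 in the linear case, and $6/5$ or $16/5$ in the quadratic case. Thus at least two of the differences $\alpha_{i1}-\alpha_{i0}$, $\beta_{1j}-\beta_{0j}$ have variance at least $6/125$ over $\{0,\dots,4\}$.

Each $P_{ij}$ has mean square $4/125$, and zero row and column sums over a period. The mean of $g^2$ over $\{0,\dots,9\}^2$ is therefore at least

$$\frac4{125}+\frac14\sum_{i,j}(\operatorname{var}\alpha_{ij}+\operatorname{var}\beta_{ij})\ge\frac4{125}+\frac18\cdot\frac{12}{125}=0.044 .$$

Here we used $\operatorname{var}\alpha+\operatorname{var}\alpha'\ge\frac12\operatorname{var}(\alpha-\alpha')$. By (6), $\overline V\ge0.176>0.173$, a contradiction. This completes the proof of (iii).

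## Appendix B

**B.1. The lower bound in (iv).** We adapt Roth's orthogonal-function method [12]. Suppose that $g$ exists and $\varphi\le1/5$. Choose $n\ge0$ with $\eta=2^n\varphi\in(1/10,1/5]$.

For each $i=0,\dots,n$, put $a=2^i$ and $b=2^{n-i}$, and tile a square of side $2^{n+1}$ by rectangles $R$ of size $2a\times2b$. Let $h_R$ equal $\pm1$ in checkerboard fashion on the four quarters of $R$, and 0 outside $R$. All these Haar functions are mutually orthogonal.

The sum $\sum h_Rg$ consists of $ab$ terms $\Delta_1^a\Delta_2^bg$. If $R$ is entirely white, each term equals $-\eta$. That event has probability at least $1-4\eta$. Bessel's inequality gives

$$\|g\|^2\ge\frac{(n+1)(1-4\eta)\eta^2}{16}\ge\frac3{8000}\log_2\frac1{5\varphi}.\tag{B.1}$$

The same holds with $1-\varphi$ in place of $\varphi$. Fix $\varphi_0>0$ so that (B.1) gives $\|g\|^2\ge1/2$ whenever $\min(\varphi,1-\varphi)<\varphi_0$. In that range $\overline W\ge4\|g\|^2-1/4\ge3\|g\|^2$, and (3) gives the lower bound in (4).

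On $[\varphi_0,1-\varphi_0]$ the function $\Lambda$ is bounded. There (3) and Section A.1 give the lower bound for all $\varphi$ except the finitely many with denominator at most 28.

The media of a given concentration form a weakly compact set, and each $S_\Delta(k)$ is continuous on it. So $\sup_kk^2S_\Delta(k)$ is lower semicontinuous and attains its minimum. By (iii), this minimum is positive for $\varphi\notin\mathcal E$. Decreasing $c$ covers the finitely many remaining values.

**B.2. Property (v).** For an $L\times L$ image, $\nu$ is supported on $(L^{-1}\mathbb Z/\mathbb Z)^2$. If it charges an axis, then $V(k)\to\infty$ along $k\equiv1\pmod L$, and the first assertion follows from (2).

Otherwise $g$ exists. Let $k$ run over the residues coprime to $L$. For each atom $\theta$, the number $k\theta_i$ runs uniformly over the reduced fractions with a fixed denominator greater than 1. The product of $|1-e(t)|$ over these fractions $t$ is the value at 1 of a cyclotomic polynomial, and hence a positive integer.

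By the inequality of arithmetic and geometric means, the average of $16\sin^2\pi k\theta_1\sin^2\pi k\theta_2$ is at least 1. So $V(k)\ge\|g\|^2$ throughout some residue class coprime to $L$. On that class $S^{\rm fix}_\Delta=S_\Delta$. If $\min(\varphi,1-\varphi)<\varphi_0$, then also $W\ge\|g\|^2/2$ there. Equations (7) and (B.1) prove the first assertion.

Finally, suppose that an image of concentration $p/q$ has $S^{\rm fix}_\Delta\equiv0$. Coarse-graining along the fixed grid gives, for every $m$, an image with the same property and concentration $\{m^2p/q\}$. By the first assertion, none of these numbers lies in $(0,\varphi_0)$.

The mean of $e(jm^2p/q)$ over $m$ has modulus at most $\sqrt{2|j|/q}$ for $j\ne0$. By Weyl's criterion, the numbers $\{m^2p/q\}$ become equidistributed as $q\to\infty$, uniformly in $p$. Hence $q$ is bounded by an absolute constant, which proves (v).
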